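# Improved Bounds on the Spanning and Routing Ratio of Directed Theta-Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a local routing algorithm for the directed $\Theta_4$-graph with routing ratio at most $11$, improving the previous bound of $17$. Besides the destination and the outgoing edges of the current vertex, it uses five bits and at most three stored coordinates. We also prove that the spanning ratio of both the directed and the undirected $\Theta_4$-graph is at most $\sqrt{82}<9.06$. For the directed graph, we show that no deterministic local algorithm has routing ratio below $9$, even with unlimited memory, and that the spanning ratio is at least $6+\sqrt2>7.41$.

## 1 Introduction

A message travelling through a network usually has no map of that network. A routing algorithm is *local* if it chooses each edge using only the positions of the destination, the current vertex and its neighbours, together with a small memory carried by the message.

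We consider graphs whose vertices are points in the plane and whose edges are weighted by Euclidean length. We write $L_1$, $L_2$ and $L_\infty$ for the usual metrics. The *spanning ratio* of a class of graphs is the least $c$ such that, in every graph of the class, every vertex $s$ has a path to every vertex $t$ of length at most $c\cdot L_2(s,t)$. The *routing ratio* of an algorithm is defined in the same way, using the path that the algorithm follows.

### 1.1 $\Theta$-graphs

Divide the plane around each point $u$ of a finite set into $k$ cones of equal angle. In each nonempty cone, add an edge from $u$ to the point whose projection on the bisector is nearest to $u$. The result is the directed graph $\vec\Theta_k$, and forgetting the directions gives $\Theta_k$. For $k=4$, the cones are bounded by the horizontal and vertical lines through $u$.

These graphs are due to Clarkson [7] and to Keil and Gutwin [10]. Ruppert and Seidel [11] bounded their spanning ratio for $k\ge7$, and El Molla [8] showed that it is unbounded for $k=3$. Bose, De Carufel, Hill and Stuart [4] recently proved that the spanning ratio of $\vec\Theta_6$ is exactly $5$.

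For $\Theta_4$, Barba et al. [1] proved an upper bound of about $237$ and a lower bound of $7$. Bose, De Carufel, Hill and Smid [3] reduced the upper bound to $17$, for $\vec\Theta_4$ as well. A seminar abstract of Hill [9] announced a spanning ratio of at most $11$ for $\Theta_4$, but we know of no published proof.

### 1.2 Local Routing

For $k\ge7$, it suffices always to take the edge in the cone containing the destination [11]. Fewer cones require other strategies, as in the work on the half-$\Theta_6$-graph [5] and on the directed Yao graph with four cones [6].

The bound of $17$ in [3] is achieved by a local algorithm with one bit of memory. It combines *greedy* steps towards the destination with *sweeping* steps towards a fixed diagonal through the destination. Its path can wind around the destination twice, and the bound $17$ is tight for that algorithm.

### 1.3 Our Results

We prove the bounds shown in bold.

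| | Previous range | New range |
|---|---|---|
| Best routing ratio on $\vec\Theta_4$ | $[7,17]$ | $[\mathbf{9},\mathbf{11}]$ |
| Spanning ratio of $\vec\Theta_4$ | $[7,17]$ | $[\mathbf{6+\sqrt2},\mathbf{\sqrt{82}}]$ |
| Spanning ratio of $\Theta_4$ | $[7,17]$ | $[7,\mathbf{\sqrt{82}}]$ |

We take greedy steps, sweeping steps, clean vertices and the use of an $L_1$ potential from [3]. The first three have precursors in [1]. The new idea is to sweep towards a line that the algorithm has already reached, and to change this line as the path turns around the destination. The algorithm then pays for only one turn. The price is that it stores three coordinates, where [3] stores one bit.

Section 2 describes the algorithm and Section 3 bounds its routing ratio. Section 4 contains the lower bounds, Section 5 bounds the spanning ratio, and Section 6 lists what remains open.

## 2 Algorithm

### 2.1 Preliminaries

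As in [1, 3], we assume that no two vertices lie on a line of slope $0$, $\infty$ or $\pm1$. Place the destination $t$ at the origin of Cartesian coordinates $(X,Y)$.

The four functions $\pm(X+Y)$ and $\pm(X-Y)$ measure position along the cone bisectors. A *frame* lists them cyclically as $x_j$, $j\in\mathbb Z$, with $x_{j+2}=-x_j$. There are eight frames. It helps to draw $x_1$ horizontally and $x_2$ vertically. Put
$$r_j=x_j+x_{j+1}=x_j-x_{j-1},\qquad \rho=|x_1|+|x_2|=\max_j r_j .$$
Then $\rho(p)=2L_\infty(p,t)$ and $L_1(p,q)=\max_j |x_j(p)-x_j(q)|$.

The cones of a vertex $u$ are
$$C_j(u)=\{z: x_j(z-u)>|x_{j+1}(z-u)|\}=\{z: r_{j-1}(z)>r_{j-1}(u),\ r_j(z)>r_j(u)\}.$$
The neighbour $n_j(u)$ is the vertex of $C_j(u)$ with smallest $x_j$, if there is one. Write
$$K_j=C_j(t),\qquad Q_j=\{z:x_j(z)>0,\ x_{j+1}(z)>0\}.$$
Indices of cones, neighbours and *quadrants* $Q_j$ are taken modulo $4$. The following facts are immediate from the definitions.

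**Observation 1.**

- (a) The edge $(u,n_j(u))$ has $L_1$-length $x_j(n_j(u))-x_j(u)$. Along it, $x_{j\pm1}$ changes by less than this amount.
- (b) A vertex $z$ has $r_j(z)<r_j(u)$ if and only if $z\in C_{j-1}(u)\cup C_{j+2}(u)$.
- (c) If $u\in K_j$, then $t\in C_{j+2}(u)$. Hence $v=n_{j+2}(u)$ exists, $0\le x_j(v)<x_j(u)$, $r_{j-1}(v)<r_{j-1}(u)$ and $r_j(v)<r_j(u)$.
- (d) If $u\in K_j$ and $n_{j-1}(u)$ exists, then $n_{j-1}(u)\in K_j\cup K_{j-1}$.
- (e) On $Q_j$ we have $\rho=r_j$. On $K_j$ we have $\rho=\max\{r_{j-1},r_j\}<2x_j$.

### 2.2 Routing Model

At a vertex $u$, an algorithm sees $u$, $t$, the endpoints of the outgoing edges of $u$, and its memory. It may update the memory, and it must leave along an outgoing edge. Our algorithm stores a constant number of bits and coordinates of visited vertices. Our lower bound allows unlimited memory.

### 2.3 The Spiral Algorithm

The algorithm has a parameter $N$. For routing, $N=4$; the value $N=3$ is used only in Section 5. It maintains a frame, a *level* $k\in\{1,\dots,N\}$, and numbers $m_0=0,m_1,\dots,m_k$. We call the line $x_j=m_j$ *wall* $j$. At level $k$, the algorithm sweeps towards wall $k-1$, and its greedy steps push wall $k$ towards $t$.

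A vertex $u$ is *clean* if $n_{k-1}(u)$ does not exist or $x_{k-1}(n_{k-1}(u))>m_{k-1}$. To *restart* at $u$ means to choose the frame with $x_1(u)>x_2(u)>0$ and to set $k=1$ and $m_1=\rho(u)$.

**Algorithm Spiral.** Restart at $s$. Repeat the following at the current vertex $u$, stopping as soon as $t$ is reached.

1. *Greedy step.* If $u$ is clean, move to $v=n_{k+2}(u)$ and set $m_k=x_k(v)$. If $k=1$ and $x_2(v)<0$, *reflect* the frame by replacing each $x_j$ with $x_{2-j}$.
2. *Sweeping step.* If instead $u$ is not clean, move to $v=n_{k-1}(u)$, with two exceptions.
   - **(A)** If $k=2$ and $x_2(v)<0$: when $\rho(u)\le\frac43m_1$, restart at $u$ without moving; otherwise move to $v$ and restart there.
   - **(B)** If $k=N$, $u\in K_{N+1}$ and $x_N(v)<0$: move to $v$ and restart there.
3. *Change of level*, skipped after a restart. If $v\in K_{k-1}$, decrease $k$ by one. If instead $v\in K_{k+1}$ and $k<N$, increase $k$ by one and then set $m_k=x_k(v)$.

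The value $m_k$ is never consulted at level $k$, and when the level rises it is a coordinate of the current vertex. So the message need only carry the frame, the level, and at most three coordinates $m_1,\dots,m_{k-1}$.

## 3 Analysis

In this section we measure edges in the $L_1$-metric, which can only overestimate their Euclidean length. Let $u$ be the current vertex and put $R_k=r_k(u)$. For $j<k$, let $R_j$ be the value of $r_j$ at the vertex where the level last rose from $j$ to $j+1$.

**Definition 2.** A state is *valid* if the following hold.

- **(V1)** $x_{k-1}(u)\le m_{k-1}$ and $x_k(u)\le m_k$.
- **(V2)** For $1\le j\le k$, every vertex $z$ with $x_{j-1}(z)\le m_{j-1}$ and $r_j(z)<R_j$ has $x_j(z)\le m_j$.
- **(V3)** For $1\le j<k$, we have $m_j>0$ and $R_j\ge\max\{2m_j,\ m_j+m_{j+1},\ R_{j+1}\}$.
- **(V4)** If $N=3$, then no vertex $z\in Q_0$ has $\rho(z)<R_1$.
- **(V5)** Either $u\in K_k$, or $k=N$ and $u\in K_{N+1}\cap Q_N$.

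The *potential* of a state at level $k$ is
$$\Phi=\Phi_k=2m_k-x_{k-1}(u)+(N-k)\,r_k(u)+\sum_{j=1}^{k-1}2(N-j+1)\,m_j .$$
The first two terms pay for the current level and the third pays for later levels. The sum is a reserve for returns to earlier levels and for restarts. By (V1) and (V5), $\Phi\ge0$ in a valid state. Also $\Phi\ge0$ on arrival at $t$.

**Lemma 3.** *For $N=4$, a restart at $u$ gives a valid state with $\Phi=5\rho(u)+x_2(u)\le\frac{11}2\rho(u)$.*

*Proof.* If $x_0(z)\le0$ and $r_1(z)<R_1=\rho(u)$, then $x_1(z)\le r_1(z)<m_1$. This is (V2). The other conditions and the value of $\Phi$ are immediate. ∎

**Lemma 4.** *Let $u\in K_1\cap Q_1$, and suppose that $v=n_3(u)$ has $x_2(v)<0$. In the reflected frame, the state at $v$ with $k=1$ and $m_1=x_1(v)$ satisfies (V1)–(V3). It satisfies (V4) if $u$ minimizes $\rho$ among the vertices of the original $Q_1$. In terms of the original frame, its potential obeys*
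$$L_1(u,v)+\Phi\le(N+1)\,x_1(u)-N\,x_2(u).$$

*Proof.* We use the original frame throughout. Reflection exchanges $x_0$ with $x_2$, $r_0$ with $r_1$, and $Q_0$ with $Q_1$. Conditions (V1) and (V3) are immediate.

For (V2), let $z$ be a vertex with $x_2(z)\le0$ and $r_0(z)<r_0(v)$. Then
$$r_1(z)\le r_0(z)<r_0(v)<r_0(u)<r_1(u).$$
Hence $z\in C_3(u)$, and so $x_1(z)\le x_1(v)$. The claim about (V4) holds because the new $R_1$ is $r_0(v)<r_1(u)=\rho(u)$.

Finally, let $\ell=L_1(u,v)$. We have $x_1(v)=x_1(u)-\ell$ and $-x_2(v)<-x_2(u)+\ell$. Therefore
$$\ell+\Phi=\ell+2x_1(v)-x_2(v)+(N-1)r_0(v)\le2x_1(u)-x_2(u)+(N-1)r_0(u),$$
which is the stated bound. ∎

**Lemma 5.** *From a valid state, a greedy step or a non-exceptional sweeping step is well defined and preserves (V1)–(V4). It decreases $\Phi$ by at least the length $\ell$ of the edge taken.*

*Proof.* In a sweeping step, $x_{k-1}(v)\le m_{k-1}$, and $r_k(v)<R_k$ by Observation 1(b). So (V2) gives $x_k(v)\le m_k$. Decreasing $R_k$ preserves (V2)–(V4). The term $-x_{k-1}$ drops by $\ell$ and $r_k$ decreases, as required.

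Now let $u$ be clean. If $k=N$ and $u\in K_{N+1}$, then $t\in C_{N-1}(u)$ and $x_{N-1}(t)=0<m_{N-1}$, contradicting cleanness. Hence $u\in K_k$, and Observation 1(c) applies to $v=n_{k+2}(u)$.

Suppose first that the frame is not reflected. Let $z$ be a vertex with $x_{k-1}(z)\le m_{k-1}$ and $r_k(z)<r_k(v)$. By Observation 1(b), $z$ lies in $C_{k-1}(u)$ or $C_{k+2}(u)$. The first is impossible because $u$ is clean. So $x_k(z)\le x_k(v)$, which proves (V2) for the new wall $k$. Both $m_k$ and $R_k$ decrease, so (V3) and (V4) persist.

For (V1) we need $x_{k-1}(v)\le m_{k-1}$. When $k=1$, this holds because no reflection occurs. When $k\ge2$, we have, with the old value of $m_k$,
$$x_{k-2}(v)=-x_k(v)\le0\le m_{k-2},\qquad r_{k-1}(v)<r_{k-1}(u)\le m_{k-1}+m_k\le R_{k-1}.$$
So it follows from (V2) with $j=k-1$.

In the potential, $2m_k$ drops by at least $2\ell$, the term $-x_{k-1}$ rises by less than $\ell$, and $r_k$ decreases. Thus $\Phi$ drops by at least $\ell$.

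Suppose next that the frame is reflected. Then $u\in K_1\cap Q_1$, $v\in Q_0$, and $\rho(v)=r_0(v)<r_0(u)<R_1$. By (V4), this forces $N=4$. The old potential is at least $5x_1(u)+4x_2(u)$, so Lemma 4 completes the proof. ∎

**Lemma 6.** *After a step as in Lemma 4 or Lemma 5 that ends at $v\ne t$, line 3 produces a valid state and does not increase $\Phi$.*

*Proof.* We first locate $v$.

- After a greedy step, including the step of Lemma 4, $x_k(v)>0$. So $v\in K_{k-1}\cup K_k\cup(K_{k+1}\cap Q_k)$.
- After a sweeping step from $K_k$, Observation 1(d) gives $v\in K_{k-1}\cup K_k$.
- After a sweeping step from $K_{N+1}$, Observation 1(c) and the absence of exception (B) give $v\in Q_N$.

At level $1$, (V1) excludes $v\in K_0$. So (V5) holds after line 3.

Expanding the definition of the potential gives, at any vertex $v$,
$$\Phi_{j+1}-\Phi_j=2\big(m_{j+1}-x_{j+1}(v)\big)+2(N-j)\big(m_j-x_j(v)\big).\tag{1}$$

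Suppose the level rises from $k$ to $k+1$. The step was greedy, so $m_k=x_k(v)>0$ and $m_{k+1}=x_{k+1}(v)>m_k$. By (1), $\Phi$ is unchanged. We have $R_k=m_k+m_{k+1}$ and $R_{k+1}=m_{k+1}-m_k$, which gives (V3). If $x_k(z)\le m_k$ and $r_{k+1}(z)<R_{k+1}$, then $x_{k+1}(z)=r_{k+1}(z)+x_k(z)<m_{k+1}$, which gives (V2). Conditions (V1) and (V4) are immediate.

Suppose the level falls from $k$ to $k-1$. By (V1) and (1), $\Phi$ does not increase. The new value of $R_{k-1}$ is $r_{k-1}(v)\le m_{k-1}+m_k$. This is at most the old value, so (V2)–(V4) persist.

It remains to show that $x_{k-2}(v)\le m_{k-2}$. For $k=2$ this says that $x_2(v)\ge0$, which holds because exception (A) did not occur. For $k\ge3$, since $v\in K_{k-1}$, Observation 1(e) and (V3) before the change give
$$x_{k-3}(v)<0\le m_{k-3},\qquad r_{k-2}(v)<2x_{k-1}(v)\le2m_{k-1}\le R_{k-1}\le R_{k-2}.$$
So it follows from (V2) with $j=k-2$. ∎

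**Lemma 7.** *From a valid state with $N=3$, neither exception occurs. With $N=4$, an exception decreases $\Phi$ by at least the distance travelled.*

*Proof.* Let $v=n_{k-1}(u)$ and $\ell=L_1(u,v)$.

*Exception (A).* By Observation 1(d), $v\in K_1\cap Q_0$. Hence $\rho(v)<2x_1(v)\le2m_1\le R_1$, which contradicts (V4) if $N=3$. So $N=4$, and
$$\Phi=2m_2-x_1(u)+2r_2(u)+8m_1\ge8m_1 .$$
If $\rho(u)\le\frac43m_1$, then by Lemma 3 the new potential is at most $\frac{22}3m_1<\Phi$.

Otherwise, since $r_1(u)<r_1(v)<m_1$, Observation 1(e) gives $r_2(u)=\rho(u)>\frac43m_1$. Also $2m_2\ge2x_2(u)>r_2(u)$. Therefore
$$\Phi-\ell=2m_2-x_1(v)+2r_2(u)+8m_1>3r_2(u)+7m_1>11m_1>\tfrac{11}2\rho(v),$$
and Lemma 3 applies.

*Exception (B).* By Observation 1(c), $v\in Q_{N+1}$. Since $x_N(u)>0$,
$$\rho(v)=r_{N+1}(v)<r_{N+1}(u)<r_N(u)=R_N\le R_2\le R_1 .$$
If $N=3$, this contradicts (V4), because $Q_4=Q_0$. So $N=4$ and $v\in Q_1$. Applying (V2) with $j=1$ and then with $j=2$ gives $x_1(v)\le m_1$ and $x_2(v)\le m_2$. Therefore
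$$\Phi-\ell=2m_4+x_1(v)+8m_1+6m_2+4m_3\ge\tfrac{11}2(m_1+m_2)\ge\tfrac{11}2\rho(v),$$
and Lemma 3 applies again. ∎

**Corollary 8.** *From any valid state, the algorithm reaches $t$ along a path of $L_1$-length at most $\Phi$.*

*Proof.* By Lemmas 3 and 5–7, each iteration ends at $t$ or in a valid state, and decreases $\Phi$ by at least the distance travelled. An iteration that does not move ends at level $1$, so the next one moves. Since $\Phi\ge0$ and there are finitely many edges, the algorithm stops. ∎

Let $\Delta\ge\delta$ be the larger and the smaller of the horizontal and vertical distances between $s$ and $t$. Then $|x_1(s)|$ and $|x_2(s)|$ equal $\Delta+\delta$ and $\Delta-\delta$, in some order.

**Theorem 9.** *Algorithm Spiral routes from $s$ to $t$ along a path of length at most $11\Delta-\delta\le11\cdot L_2(s,t)$.*

*Proof.* By Lemma 3, the initial potential is $5\cdot2\Delta+(\Delta-\delta)$. Apply Corollary 8. ∎

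## 4 Lower Bounds

Both constructions place vertices near the corners of empty triangles, as in [1]. The first also uses a staircase like the one in [3], and indistinguishable instances as in [5].

Fix a frame and write points as $(x,y)=(x_1,x_2)$, with $t=(0,0)$. In these coordinates, a vector $(x,y)$ has Euclidean length $\sqrt{(x^2+y^2)/2}$. Let $\epsilon>0$ be small.

**Theorem 10.** *Every deterministic local routing algorithm on $\vec\Theta_4$-graphs has routing ratio at least $9$, however much memory it uses.*

*Proof.* Choose an integer $n$ so that $\lambda=(2-30\epsilon)/n\le\epsilon$. For $\sigma\in\{1,-1\}$, let $P_\sigma$ consist of $z_0=t$ and
$$s=(1,1),\qquad a=(\epsilon,\,2-2\epsilon),\qquad b=(2-2\epsilon,\,\epsilon),\qquad c=(-2+6\epsilon,\,2\epsilon),$$
$$e=(-2\sigma\epsilon,\,-2+12\epsilon),\qquad f=(\sigma(2-20\epsilon),\,-2\epsilon),$$
$$z_i=\big(\sigma i\lambda,\ (-1)^i(1-\epsilon)\lambda/2\big)\quad(1\le i\le n).$$
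We also use the mirror images of these sets in the line $x=y$. Mirroring fixes $s$ and $t$ and exchanges $a$ and $b$.

Perturb the vertices other than $t$ into general position by amounts much smaller than $\epsilon\lambda$, keeping shared vertices shared. However the ties are broken, the following hold in $P_\sigma$.

- The outgoing edges of $s$ lead exactly to $a$ and $b$. Those of $a$ lead exactly to $s$ and $c$.
- If $\sigma=1$, the outgoing edges of $c$ lead exactly to $a$ and $e$. If $\sigma=-1$, those of $b$ lead exactly to $s$ and $e$.
- All $z_i$ lie in $C_2(e)$. So does $f$, which has smaller $y$, so $e$ has no edge to any $z_i$.
- The two remaining vertices are $f$ and $b$ if $\sigma=1$, and $f$ and $c$ if $\sigma=-1$. Each has all $z_i$ in a single cone, where $z_n$ is the nearest of them.
- Any two of the $z_i$ differ more in $x$ than in $y$, so edges among them join consecutive indices.

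Thus every path from $s$ to $t$ reaches $z_n$ and then descends the entire staircase. The descent has length at least $(n-1)(1-\epsilon)\lambda=2-O(\epsilon)$.

The view from $s$ is the same in all four instances. By symmetry, assume that the algorithm first moves to $a$, and consider $P_1$ and $P_{-1}$. While it remains in $\{s,a\}$, it cannot distinguish these two instances. So the first other vertex $u\in\{b,c\}$ that it visits is the same in both. On arriving at $u$, it has travelled at least $3-O(\epsilon)$.

If $u=c$, take $\sigma=1$. If $u=b$, take $\sigma=-1$. In either case the algorithm must travel at least $2-O(\epsilon)$ from $u$ to reach $a$ or $e$, and it cannot reach $z_n$ before doing so. Both $a$ and $e$ are at Euclidean distance $2-O(\epsilon)$ from $z_n$.

The total length is therefore at least $3+2+2+2-O(\epsilon)$, while $L_2(s,t)=1+O(\epsilon)$. Let $\epsilon\to0$. ∎

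**Theorem 11.** *The spanning ratio of $\vec\Theta_4$-graphs is at least $6+\sqrt2$.*

*Proof.* Take $t$, the point $q=(2\epsilon,\,-1+13\epsilon)$, and the seven points below. They are in general position. The table lists all outgoing edges of the seven points.

| Vertex | $(x,y)$ | $n_1$ | $n_2$ | $n_3$ | $n_0$ |
|---|---|---|---|---|---|
| $s$ | $(1+30\epsilon,\ 1)$ | – | – | $a$ | $o$ |
| $a$ | $(\epsilon,\ 2-2\epsilon)$ | $s$ | – | – | $c$ |
| $c$ | $(-2+6\epsilon,\ 2\epsilon)$ | $e$ | $a$ | – | – |
| $o$ | $(3,\ -1+14\epsilon)$ | – | $s$ | $o'$ | – |
| $o'$ | $(1-9\epsilon,\ -3+18\epsilon)$ | $o$ | $e$ | $c$ | – |
| $e$ | $(-2\epsilon,\ -2+12\epsilon)$ | $o$ | $p$ | $c$ | $o'$ |
| $p$ | $(1-10\epsilon,\ -1+11\epsilon)$ | $o$ | $s$ | $q$ | $e$ |

Every simple path from $s$ to $t$ ends with $e,p,q,t$, and this part has length $1+\sqrt2-O(\epsilon)$. It begins with $s,a,c,e$, with $s,o,o',e$, or with $s,o,o',c,e$. Each of these has length at least $5-O(\epsilon)$. Since $L_2(s,t)=1+O(\epsilon)$, the theorem follows. ∎

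## 5 Removing Locality

With knowledge of the whole graph, we can begin by walking to the vertex of the starting quadrant that minimizes $\rho$. From there, three levels suffice. We combine this with induction on the distance between pairs of vertices, a standard device in this area (see [2, 4]).

Let $d(u,v)$ be the least $L_1$-length of a directed path from $u$ to $v$. The next lemma holds for every choice of the destination $t$ and of the frame.

**Lemma 12.**

- (a) *If $u\in K_1\cap Q_1$ and $x_2(n_3(u))<0$, then $d(u,t)\le5x_1(u)-4x_2(u)$.*
- (b) *If $g$ minimizes $\rho$ among the vertices of $Q_1$, then $d(g,t)\le4\rho(g)$.*

*Proof.* For (a), apply Lemma 4, Lemma 6 and Corollary 8 with $N=4$.

For (b), exchange $x_1$ and $x_2$ if necessary, so that $g\in K_1$. By Observation 1(c), $v=n_3(g)$ has $x_1(v)\ge0$ and $r_1(v)<\rho(g)$. By the choice of $g$, either $v=t$ or $x_2(v)<0$. In the first case, $d(g,t)=x_1(g)$. In the second, Lemma 4, Lemma 6 and Corollary 8 with $N=3$ give $d(g,t)\le4x_1(g)-3x_2(g)$. ∎

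**Theorem 13.** *For any two vertices $s$ and $t$ of a $\vec\Theta_4$-graph,*
$$d(s,t)\le9\Delta+\delta\le\sqrt{82}\cdot L_2(s,t).$$
*Hence $\vec\Theta_4$-graphs and $\Theta_4$-graphs have spanning ratio at most $\sqrt{82}$.*

*Proof.* The second inequality is Cauchy–Schwarz. For the first, choose a frame with $s\in Q_1$. Write $(x,y)=(x_1,x_2)$ and $s=(w,h)$. We must show that
$$d(s,t)\le4\rho(s)+\max\{w,h\}.\tag{2}$$
We use induction over ordered pairs of vertices, by increasing $L_\infty$-distance.

Let $g=(\xi,\eta)$ minimize $\rho$ among the vertices of $Q_1$. If $g=s$, then (2) follows from Lemma 12(b), so assume that $g\ne s$.

*Case 1: $\xi<w$ and $\eta<h$.* The pair $(s,g)$ is closer than $(s,t)$, so induction gives
$$d(s,g)\le4(\rho(s)-\rho(g))+\max\{w-\xi,\,h-\eta\}.$$
Adding $d(g,t)\le4\rho(g)$ proves (2).

*Case 2: $\xi>w$ or $\eta>h$.* By symmetry, assume that $\eta>h$.

Let $p$ be any vertex of $Q_1$ with $y(p)<\eta$. Since $\rho(p)>\rho(g)$, we have
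$$x(p)-\xi>\eta-y(p)>0.\tag{3}$$
So $g\in C_3(p)$. Hence $n_3(p)$ exists, has $x$-coordinate at least $\xi>0$, and has smaller $r_1$ than $p$.

Starting at $s$, follow edges $p\to n_3(p)$ until reaching a vertex $q$ that fails to satisfy $0<y(q)<\eta$. Let $p$ be the vertex before $q$. The path from $s$ to $p$ has $L_1$-length $w-x(p)$, and $\rho(p)\le\rho(s)$. By general position, there are three possibilities.

- **$q=g$.** Then $d(s,t)\le w-\xi+4\rho(g)$.

- **$y(q)<0$.** Then $x(p)>x(p)-x(q)>y(p)-y(q)>y(p)$, so $p\in K_1\cap Q_1$. By Lemma 12(a),
$$d(s,t)\le w-x(p)+5x(p)-4y(p)\le w+4\rho(p).$$

- **$y(q)>\eta$.** Apply Lemma 12(a) with destination $g$ and the frame whose first two coordinates are $x-\xi$ and $\eta-y$. Its hypotheses hold at $p$, by (3) and because $y(q)>\eta$. We obtain
$$d(p,g)\le5(x(p)-\xi)-4(\eta-y(p))=x(p)-\xi+4(\rho(p)-\rho(g)).$$
With Lemma 12(b), this gives $d(s,t)\le w-\xi+4\rho(p)$.

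Each of the three bounds is at most $w+4\rho(s)$, which proves (2). ∎

## 6 Conclusion

We have reduced the routing ratio of $\vec\Theta_4$-graphs from $17$ to $11$, and the spanning ratio of $\vec\Theta_4$- and $\Theta_4$-graphs from $17$ to $\sqrt{82}$. We have not determined the exact values. The best routing ratio lies between $9$ and $11$. The spanning ratio lies between $6+\sqrt2$ and $\sqrt{82}$ in the directed case, and between $7$ and $\sqrt{82}$ in the undirected case.

Any upper bound below $9$ on the directed spanning ratio would separate it from the routing ratio. It also remains open whether a routing ratio of $11$ can be achieved with a constant number of bits and no stored coordinates.
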